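\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\trap}[3]{\langle #1,\,#2;\,#3\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Monomial, Schur and total nonnegativity of immanants}
\author{Claude}
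\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the implications among three positivity properties of a polynomial in the entries of a matrix: monomial nonnegativity, Schur nonnegativity and total nonnegativity. We construct a Schur nonnegative immanant that is negative on a totally positive matrix. We then construct an immanant that is monomial nonnegative and totally nonnegative but not Schur nonnegative, using an inequality for contingency tables that does not follow from majorization.
We also show that Schur nonnegativity is coNP-complete for immanants with one negative term, and that the Kazhdan--Lusztig immanants do not generate the cone of immanants having all three properties.
\end{abstract}

\maketitle

\section{Introduction}

A real polynomial in the entries of an $n\times n$ matrix $x=(x_{ij})$ is \emph{totally nonnegative} if it is nonnegative on every matrix whose minors are all nonnegative. It is \emph{monomial nonnegative} (respectively, \emph{Schur nonnegative}) if its value on every $n\times n$ Jacobi--Trudi matrix is a nonnegative combination of monomial (respectively, Schur) symmetric functions. The main examples are \emph{immanants}, that is, linear combinations of the products $x_w=x_{1,w(1)}\cdots x_{n,w(n)}$ for $w\in S_n$.

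The immanants of irreducible characters are monomial nonnegative by Greene's proof~\cite{Gre92} of a conjecture of Goulden and Jackson~\cite{GJ92}, totally nonnegative by Stembridge~\cite{Ste91}, and Schur nonnegative by Haiman~\cite{Hai93}. Rhoades and Skandera~\cite{RS06} showed that the Kazhdan--Lusztig immanants also have all three properties. For a difference $x_u-x_w$, Drake, Gerrish and Skandera~\cite{DGS04,DGS05} proved that each of the three properties is equivalent to $u\leq w$ in the Bruhat order. Schur nonnegativity clearly implies monomial nonnegativity, and these works left the following question open.

\begin{question}[{cf.~\cite{DGS04,DGS05,RS06}}]
\label{q.implications}
Is every monomial nonnegative polynomial Schur nonnegative? Does either property imply total nonnegativity?
\end{question}

In the other direction, Skandera and Zelevinsky showed that total nonnegativity does not imply Schur nonnegativity; see~\cite[Section~5]{ALRS13}. This led Ardila, Le\'on, Rosas and Skandera to a second question.

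\begin{question}[{\cite[Pregunta~5.1]{ALRS13}}]
\label{q.characterization}
Is there a simple characterization of the Schur nonnegative polynomials?
\end{question}

\subsection{Overview}

We answer both parts of Question~\ref{q.implications} in the negative, already for immanants, and we give a complexity-theoretic answer to Question~\ref{q.characterization}.

We begin with an immanant having five terms. Permutations are written in one-line notation.

\begin{theoremA}
\label{thm.mainA}
The immanant
\[
 F=x_{32876451}+x_{83217654}+x_{82167543}+x_{43287651}-x_{82367451}
\]
is Schur nonnegative, but it is negative on some totally positive $8\times 8$ matrix.
\end{theoremA}

None of the four positive terms lies below the negative term in the Bruhat order. Nevertheless, on each Jacobi--Trudi matrix, one of them exceeds the negative term by a Schur positive function. Which one it is depends on the matrix.

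Next we separate monomial nonnegativity from Schur nonnegativity. Majorization cannot do this, since it yields inequalities in both bases. The additional ingredient is that
\[
 100\,h_{c+m}\,h_{c-3m}^2-h_c^2\,h_{c-5m}
\]
is monomial positive for all integers $c$ and $m\geq0$ (Proposition~\ref{prop.skew}). For $c\geq 5m>0$ this function is not Schur positive, whatever constant replaces $100$.

\begin{theoremA}
\label{thm.mainB}
There is an immanant of $69\times69$ matrices that is monomial nonnegative and totally nonnegative, but not Schur nonnegative. There is also a monomial nonnegative immanant of $61\times 61$ matrices that has neither of the other two properties.
\end{theoremA}

We do not claim that the sizes in Theorems~\ref{thm.mainA} and~\ref{thm.mainB} are minimal. It follows from these theorems that the obvious implication is the only logical relation among the three properties (Corollary~\ref{cor.all}).

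Finally, the choice among the four positive terms of $F$ can be used to encode a Boolean variable.

\begin{theoremA}
\label{thm.mainC}
The following problem is \textup{coNP}-complete: given permutations $u_1,\ldots,u_N$ and $w$ in $S_n$, decide whether $x_{u_1}+\cdots+x_{u_N}-x_w$ is Schur nonnegative.
\end{theoremA}

Thus no characterization of Schur nonnegativity can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$, and none provides certificates verifiable in polynomial time unless $\mathrm{NP}=\mathrm{coNP}$. We also rule out, unconditionally, the most natural candidate: an immanant can have all three properties without being a nonnegative combination of Kazhdan--Lusztig immanants (Proposition~\ref{prop.KL}).

\subsection{Organization}

Section~\ref{sec.prelim} fixes notation and gives a criterion for the Schur nonnegativity of an immanant with one negative term.
Theorem~\ref{thm.mainA} is proved in Section~\ref{sec.schur}.
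In Section~\ref{sec.monomial}, we establish the inequality for contingency tables and deduce Theorem~\ref{thm.mainB}.
Theorem~\ref{thm.mainC} is proved in Section~\ref{sec.complexity}.
We close in Section~\ref{sec.comparison} with the consequences for Kazhdan--Lusztig immanants.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Symmetric functions}
\label{sec.sym}

We follow~\cite{Mac95}, and write $y_1,y_2,\ldots$ for the variables of symmetric functions. We write $f\leq_{\mathrm m}g$ if $g-f$ is monomial positive and $f\leq_{\mathrm s}g$ if $g-f$ is Schur positive; zero coefficients are allowed. For $\nu\in\BZ^n$, put $h_\nu=h_{\nu_1}\cdots h_{\nu_n}$, where $h_0=1$ and $h_k=0$ for $k<0$. With $a_+=\max(a,0)$, define
\[
 \Phi_\nu(z):=\sum_{i=1}^n(\nu_i-z)_+ \qquad (z\in\BR).
\]
For $\mu,\nu\in\BZ^n$ with the same sum, we write $\mu\preceq\nu$ if $\Phi_\mu\leq\Phi_\nu$ on $\BR$. This is the \emph{majorization} order: it holds if and only if, for every $k$, the $k$ largest entries of $\mu$ have sum at most that of the $k$ largest entries of $\nu$; see~\cite{MOA11}. It is preserved when both vectors are negated, and when a constant is added to all entries.

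\begin{lemma}
\label{lem.major}
Let $\mu,\nu\in\BZ^n$ have the same sum.
\begin{enumerate}
 \item If $\mu\preceq\nu$, then $h_\nu\leq_{\mathrm s}h_\mu$.
 \item Suppose that $\nu$ is a rearrangement of a partition $\theta$. Then $[s_\theta]h_\nu=1$, and $[s_\theta]h_\mu=0$ unless $\mu\preceq\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $\nu$ has no negative entry, since otherwise $h_\nu=0$. Up to order, $\mu$ is then obtained from $\nu$ by repeatedly replacing two entries $(a+1,b-1)$ with $(a,b)$, where $a\geq b\geq1$. The claim follows from $h_ah_b-h_{a+1}h_{b-1}=s_{(a,b)}$ and the Pieri rule. Part (2) is the unitriangularity of the Kostka matrix~\cite[I.(6.5)]{Mac95}.
\end{proof}

For $a\leq b$ and $m\geq0$, define the \emph{trapezoid function}
\[
 \trap{a}{b}{m}(z):=\min(z-a,\,b-z,\,m)_+ \,.
\]
If $a\leq e\leq b$, then replacing two entries $(a,b)$ of $\nu$ with $(e,a+b-e)$ decreases $\Phi_\nu$ by
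\begin{equation}
\label{eq.balance}
 \trap{a}{b}{\min(e-a,b-e)} .
\end{equation}
We will use two evident inequalities:
\begin{align}
 \trap{a}{b}{m}&\leq\trap{a'}{b'}{m'} &&\text{if } a'\leq a,\ b\leq b',\ m\leq m', \label{eq.mono}\\
 \trap{a}{b}{km}&\leq k\,\trap{a}{b}{m} &&\text{if } k\geq1. \label{eq.mult}
\end{align}

\subsection{Jacobi--Trudi matrices}
\label{sec.JT}

By a \emph{pair} $(\ell,t)$ we mean two weakly decreasing sequences in $\BZ^n$. The pair is \emph{strict} if both sequences are strictly decreasing. Its \emph{row gaps} and \emph{column gaps} are
\[
 a_i=\ell_i-\ell_{i+1},\qquad b_j=t_j-t_{j+1}\qquad(1\leq i,j<n).
\]
The \emph{degree} of the position $(i,j)$ is $d(i,j)=\ell_i-t_j$. It weakly increases toward the north and toward the east. Put $H(\ell,t)=(h_{d(i,j)})_{i,j=1}^n$.

The Jacobi--Trudi matrices of skew shapes are the matrices $H(\ell,t)$ with $(\ell,t)$ strict and $\ell_i\geq t_i$ for all $i$. In Theorems~\ref{thm.mainA} and~\ref{thm.mainB}, we prove the positivity statements for all pairs and find the negative coefficients on Jacobi--Trudi matrices of skew shapes. These theorems therefore also hold for the generalized Jacobi--Trudi matrices of~\cite{RS06}, in which rows and columns may be repeated.

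The \emph{points} of $w\in S_n$ are the positions $(i,w(i))$. Let $d(w)\in\BZ^n$ be the vector of their degrees, and write $\Phi_w=\Phi_{d(w)}$. The value of $x_w$ on $H(\ell,t)$ is $h_{d(w)}$, and the sum of $d(w)$ does not depend on $w$.

A rectangle $R=[i,i']\times[j,j']$ has \emph{height} $\ell_i-\ell_{i'}$ and \emph{width} $t_j-t_{j'}$. Let $m(R)$ be the smaller of the two, and set
\[
 \lo(R)=d(i',j),\qquad \hi(R)=d(i,j'),\qquad T_R=\trap{\lo(R)}{\hi(R)}{m(R)} .
\]
By~\eqref{eq.mono}, $R\subset R'$ implies $T_R\leq T_{R'}$.

If the northeast and southwest corners of $R$ are points of $w$, then \emph{lowering $w$ on $R$} means replacing these two points with the other two corners. The inverse operation is called \emph{raising}. By~\eqref{eq.balance}, lowering on $R$ subtracts $T_R$ from $\Phi_w$, and raising on $R$ adds $T_R$.

We write $u\oplus v$ for the permutation whose points form a copy of $u$ in the northwest and a copy of $v$ in the southeast. Similarly, $u\ominus v$ has $u$ in the northeast and $v$ in the southwest.

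Given strict pairs for several diagonal blocks, we can form a strict pair that has the prescribed gaps inside each block, and for which the degrees in different diagonal blocks lie in disjoint intervals. It suffices to put row gap $1$ and a large column gap between consecutive blocks. We call this a \emph{separated} pair. For a separated pair,
\begin{equation}
\label{eq.separated}
 d(u_1\oplus\cdots\oplus u_r)\preceq d(w_1\oplus\cdots\oplus w_r)
 \quad\Longleftrightarrow\quad
 d(u_k)\preceq d(w_k)\ \text{ in every block } k,
\end{equation}
because the differences $\Phi_{u_k}-\Phi_{w_k}$ have disjoint supports. The implication from right to left holds for every pair.

\subsection{Immanants with one negative term}
\label{sec.one}

Our main examples have the form
\begin{equation}
\label{eq.form}
 E=C\,(x_{u_1}+\cdots+x_{u_N})-x_w,\qquad C\geq1 .
\end{equation}

\begin{proposition}
\label{prop.criterion}
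The immanant~\eqref{eq.form} is Schur nonnegative if and only if, for every strict pair, there is an $s$ with $d(u_s)\preceq d(w)$.
\end{proposition}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem.major}(1). Suppose that it fails for $(\ell,t)$. Adding a constant to $\ell$, we may assume that all degrees are nonnegative. Let $\theta$ be the decreasing rearrangement of $d(w)$. By Lemma~\ref{lem.major}(2), the coefficient of $s_\theta$ in $E(H(\ell,t))$ is $-1$.
\end{proof}

Total nonnegativity can be imposed at the cost of eight more rows and columns. For $E$ as in~\eqref{eq.form}, define
\[
 E^+:=C\Bigl(\sum_{s=1}^N x_{u_s\oplus4231\oplus4231}
   +x_{w\oplus4321\oplus1234}+x_{w\oplus1234\oplus4321}\Bigr)
   -x_{w\oplus4231\oplus4231}.
\]

\begin{lemma}
\label{lem.pad}
The immanant $E^+$ is totally nonnegative. It is monomial nonnegative if $E$ is, and it is Schur nonnegative if and only if $E$ is.
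\end{lemma}

\begin{proof}
For $k=1,2$, let $O_k$ be the $k$-th new $4\times4$ diagonal block and $I_k$ its central $2\times2$ rectangle. Raising $4231$ on $I_k$ gives $4321$, and lowering it on $O_k$ gives $1234$.

Let $A$ be totally positive. For $R=[i,i']\times[j,j']$, put $\rho(R)=A_{ij}A_{i'j'}/(A_{ij'}A_{i'j})$. This number is at least $1$ and is multiplicative under subdivision of $R$, so $\rho(O_k)\geq\rho(I_k)$. On $A$, the ratios of the two new terms to $x_{w\oplus4231\oplus4231}$ are $\rho(O_2)/\rho(I_1)$ and $\rho(O_1)/\rho(I_2)$. Their product is at least $1$, hence so is one of them, and $E^+(A)\geq0$. Totally positive matrices are dense among totally nonnegative ones~\cite{Whi52}, which proves the first assertion.

Next, $E^+$ is the product of $E$ with a monomial, plus two monomials with positive coefficients. It therefore inherits monomial and Schur nonnegativity from $E$. Conversely, suppose that $E$ is not Schur nonnegative. Choose a strict pair for which no $s$ satisfies $d(u_s)\preceq d(w)$, and extend it to a separated pair. Since $T_{I_k}\neq0$, we have $d(4321)\not\preceq d(4231)$ in each new block. By~\eqref{eq.separated} and Proposition~\ref{prop.criterion}, $E^+$ is not Schur nonnegative.
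\end{proof}

\section{Schur nonnegativity without total nonnegativity}
\label{sec.schur}

In this section, we prove Theorem~\ref{thm.mainA}. Put
\[
 \pi=82367451,\qquad \pi_1=32876451,\qquad \pi_2=83217654 .
\]
Then $\pi=\pi^{-1}$, $\pi_1^{-1}=82167543$ and $\pi_2^{-1}=43287651$, so that
\[
 F=x_{\pi_1}+x_{\pi_2}+x_{\pi_1^{-1}}+x_{\pi_2^{-1}}-x_\pi .
\]

\subsection{Comparing gaps}

Consider the rectangles
\begin{gather*}
 R_1=[4,5]\times[6,7],\qquad R_1'=[1,3]\times[3,8],\\
 R_2=[2,3]\times[2,3],\qquad R_2'=[4,6]\times[1,6],\qquad R_2''=[6,8]\times[1,4].
\end{gather*}
We obtain $\pi_1$ from $\pi$ by raising on $R_1$ and lowering on $R_1'$. We obtain $\pi_2$ from $\pi$ by raising on $R_2$, lowering on $R_2''$, and then lowering on $R_2'$. Hence
\begin{equation}
\label{eq.pi}
 \Phi_{\pi_1}-\Phi_\pi=T_{R_1}-T_{R_1'},\qquad
 \Phi_{\pi_2}-\Phi_\pi=T_{R_2}-T_{R_2'}-T_{R_2''}.
\end{equation}

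\begin{proposition}
\label{prop.cover}
For every pair $(\ell,t)$, there is a $u\in\{\pi_1,\pi_2,\pi_1^{-1},\pi_2^{-1}\}$ with $d(u)\preceq d(\pi)$.
\end{proposition}

\begin{proof}
Exchanging $\ell$ with $t$ and inverting a permutation negates its degree vector, up to order. The statement is therefore symmetric in $\ell$ and $t$, and we may assume that
\begin{equation}
\label{eq.wlog}
 a_3+a_4\leq b_3+b_4 .
\end{equation}

Suppose first that $a_4\leq a_2$. By~\eqref{eq.wlog},
\[
 \lo(R_1)-\lo(R_1')=d(5,6)-d(3,3)=(b_3+b_4+b_5)-(a_3+a_4)\geq0 .
\]
We also have $\hi(R_1)=d(4,7)\leq d(1,8)=\hi(R_1')$ and
\[
 m(R_1)=\min(a_4,b_6)\leq\min(a_1+a_2,\ b_3+\cdots+b_7)=m(R_1').
\]
Thus $T_{R_1}\leq T_{R_1'}$ by~\eqref{eq.mono}, and $d(\pi_1)\preceq d(\pi)$ by~\eqref{eq.pi}.

Suppose now that $a_2<a_4$. By~\eqref{eq.wlog},
\[
 \hi(R_2')-\hi(R_2)=d(4,6)-d(2,3)=(b_3+b_4+b_5)-(a_2+a_3)\geq0 .
\]
We also have $\lo(R_2')=d(6,1)\leq d(3,2)=\lo(R_2)$ and
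\[
 m(R_2)=\min(a_2,b_2)\leq\min(a_4+a_5,\ b_1+\cdots+b_5)=m(R_2').
\]
Thus $T_{R_2}\leq T_{R_2'}$, and $d(\pi_2)\preceq d(\pi)$.
\end{proof}

By Lemma~\ref{lem.major}(1), $F(H(\ell,t))$ is Schur positive for every pair.

\subsection{A totally positive matrix}

For $u\in S_n$, let
\[
 r_u(a,b):=\#\{\,i\geq a\mid u(i)\geq b\,\}.
\]
Direct counting gives the following values.
\begin{equation}
\label{eq.table}
\begin{array}{c|cccc}
 u & r_u(3,3) & r_u(5,7) & r_u(7,5) & \sum_i i\,u(i)\\ \hline
 \pi        & 5&1&1&147\\
 \pi_1      & 5&0&1&156\\
 \pi_1^{-1} & 5&1&0&156\\
 \pi_2,\ \pi_2^{-1} & 4&1&1&162
\end{array}
\end{equation}
Let $\psi(i,j)$ be the number of $(a,b)\in\{(3,3),(5,7),(7,5)\}$ with $a\leq i$ and $b\leq j$. Put
\[
 \varphi(i,j)=ij+16\,\psi(i,j),\qquad A=\bigl(Q^{\varphi(i,j)}\bigr)_{i,j=1}^8 .
\]
For $i<i'$ and $j<j'$, we have $\varphi(i,j)+\varphi(i',j')>\varphi(i,j')+\varphi(i',j)$. In each minor of $A$, the diagonal term is therefore the unique term of highest degree in $Q$. Hence $A$ is totally positive for large $Q$. On the other hand, \eqref{eq.table} gives
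\[
 F(A)=2Q^{252}+2Q^{258}-Q^{259},
\]
which is negative for $Q\geq3$. This establishes Theorem~\ref{thm.mainA}.

\section{Monomial nonnegativity without Schur nonnegativity}
\label{sec.monomial}

\subsection{Log-concave distributions}

All random variables in this section take finitely many integer values. A mass function $p$ is \emph{log-concave} if its support is an interval and $p(k)^2\geq p(k-1)p(k+1)$ for all $k$. This property is preserved by convolution. Our first lemma converts a comparison of exponential moments into a comparison of individual probabilities.

\begin{lemma}
\label{lem.tails}
Let $p$ be a log-concave mass function and let $\xi\in\BR$. Suppose that
\begin{equation}
\label{eq.sinh}
 \sum_k p(k)\sinh\bigl(\sigma(k-\xi)\bigr)\geq0\qquad\text{for all }\sigma\geq0 .
\end{equation}
If $D>0$ and both $k_-=\xi-D$ and $k_+=\xi+\frac45D$ are integers, then $p(k_-)\leq100\,p(k_+)$.
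\end{lemma}

\begin{proof}
We may assume that $p(k_-)>p(k_+)$. Letting $\sigma\to\infty$ in~\eqref{eq.sinh}, we see that the support of $p$ contains an integer $k\geq\xi+D$. Hence it contains the whole interval $[k_-,k_+]$. Define $\tau$ by $e^\tau=p(k_+-1)/p(k_+)$. The ratios $p(k-1)/p(k)$ are nondecreasing in $k$, so $\tau>0$ and
\begin{align}
 p(k)&\leq p(k_+)\,e^{\tau(k_+-k)} &&\text{for all }k, \label{eq.upper}\\
 p(k_-+j)&\geq p(k_-)\,e^{-\tau j} &&\text{for }0\leq j\leq k_+-k_- . \label{eq.lower}
\end{align}
Put $\sigma=\frac45\tau$. If $\sigma D\leq2$, then $\tau(k_+-k_-)=\frac94\sigma D\leq\frac92$, and the lemma follows from~\eqref{eq.upper} because $e^{9/2}<100$.

Assume that $\sigma D>2$, and put $B=\max(1,1/\tau)$. Since $\tau(k_+-\xi)=\sigma D$, the bound~\eqref{eq.upper} gives
\begin{align*}
 \sum_{k>\xi}p(k)\sinh\bigl(\sigma(k-\xi)\bigr)
 &\leq\frac12\,p(k_+)\,e^{\sigma D}\sum_{k>\xi}e^{-\tau(k-\xi)/5}\\
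 &\leq\frac12\Bigl(1+\frac5\tau\Bigr)p(k_+)\,e^{\sigma D}
 \leq3B\,p(k_+)\,e^{\sigma D}.
\end{align*}
There are at least $B$ integers $j$ with $0\leq j\leq1/\tau$. Each of them satisfies $k_-+j<\xi$, since $1/\tau<D$. Moreover, $\sinh(v-\frac45)\geq e^v/5$ for $v\geq2$. Thus~\eqref{eq.lower} gives
\[
 \sum_{k<\xi}p(k)\sinh\bigl(\sigma(\xi-k)\bigr)
 \geq B\,p(k_-)\,e^{-1}\sinh\Bigl(\sigma D-\frac45\Bigr)
 \geq\frac{B}{5e}\,p(k_-)\,e^{\sigma D}.
\]
Comparing the two sums by~\eqref{eq.sinh}, we obtain $p(k_-)\leq15e\,p(k_+)\leq100\,p(k_+)$.
\end{proof}

The second lemma is the discrete case of a theorem of Efron~\cite{Efr65}. We recall the standard coupling proof.

\begin{lemma}[Efron]
\label{lem.efron}
Let $X_1,\ldots,X_r$ be independent with log-concave mass functions, and let $f$ be nondecreasing in each of its $r$ arguments. Then
\[
 \BE\bigl[f(X_1,\ldots,X_r)\mid X_1+\cdots+X_r=k\bigr]
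\]
is nondecreasing in $k$ on the support of the sum.
\end{lemma}

\begin{proof}
It suffices to couple the conditional laws for $k$ and $k+1$ so that no coordinate decreases. Let $r=2$, and let $p_1,p_2$ be the mass functions. Given that the sum is $k$, the law of $X_1$ is proportional to $p_1(j)p_2(k-j)$. The ratio $p_2(k+1-j)/p_2(k-j)$ is nondecreasing in $j$, so $X_1$ increases stochastically when $k$ is replaced with $k+1$. The same holds for $X_2$. The quantile coupling of the two laws of $X_1$ therefore increases $X_1$ by $0$ or $1$, as required. For $r>2$, apply this case to $X_1$ and $X_2+\cdots+X_r$, and use induction on $r$.
\end{proof}

\subsection{An inequality for contingency tables}

Heaton and Shankar~\cite{HS21} found inequalities between the numerical values of normalized products $h_\mu$ and $h_\nu$ with $\mu$ and $\nu$ incomparable. We need an inequality of this kind for coefficients, with a constant independent of the degree.

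\begin{proposition}
\label{prop.skew}
For all integers $c$ and $m\geq0$,
\[
 h_c^2\,h_{c-5m}\ \leq_{\mathrm m}\ 100\,h_{c+m}\,h_{c-3m}^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $c\geq5m>0$. Fix a monomial $y_1^{\alpha_1}\cdots y_r^{\alpha_r}$ of degree $3c-5m$. For $\mu\in\BZ^3$, its coefficient in $h_\mu$ is the number of $3\times r$ matrices of nonnegative integers with row sums $\mu$ and column sums $\alpha$.

Choose a uniformly random $3\times r$ matrix of nonnegative integers with column sums $\alpha$. Its columns are independent. Let $X=(X_1,\ldots,X_r)$ be its first row and $Z=(Z_1,Z_2,Z_3)$ its vector of row sums. With $k_-=c-5m$ and $k_+=c+m$, we have to prove that
\begin{equation}
\label{eq.goal}
 \BP\bigl(Z=(k_-,c,c)\bigr)\leq100\,\BP\bigl(Z=(k_+,c-3m,c-3m)\bigr).
\end{equation}

We first compare the two values of $Z_1$. The mass function of $X_a$ is proportional to $\alpha_a+1-k$ for $0\leq k\leq\alpha_a$. It is log-concave, and hence so is the mass function $p$ of $Z_1$. For real $\sigma$,
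\[
 \BE\,e^{\sigma(X_a-\alpha_a/3)}
 =\frac{h_{\alpha_a}(e^{2\sigma/3},e^{-\sigma/3},e^{-\sigma/3})}{h_{\alpha_a}(1,1,1)} .
\]
The function $h_{\alpha_a}$ is a polynomial in the power sums with nonnegative coefficients. Also,
\[
 (e^{2v}+2e^{-v})-(e^{-2v}+2e^{v})=2\sinh2v-4\sinh v\geq0\qquad\text{for }v\geq0 .
\]
Hence, for $\sigma\geq0$, the expectation above is at least as large at $\sigma$ as at $-\sigma$. Multiplying over $a$ shows that~\eqref{eq.sinh} holds with $\xi=c-\frac53m$. Lemma~\ref{lem.tails}, with $D=\frac{10}3m$, gives
\begin{equation}
\label{eq.marginal}
 p(k_-)\leq100\,p(k_+).
\end{equation}

We next treat the other two rows. Given $X$, the variable $Z_2$ is a sum of independent variables that are uniform on the sets $\{0,\ldots,\alpha_a-X_a\}$. Its mass function is therefore symmetric and unimodal. Let $f(X)$ be the maximum of this mass function. If $Z_1=k_\pm$, then $Z_2+Z_3$ is even, so $f(X)=\BP(Z_2=Z_3\mid X)$. The two probabilities in~\eqref{eq.goal} are thus equal to
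\[
 p(k_-)\,\BE[f(X)\mid Z_1=k_-]\qquad\text{and}\qquad p(k_+)\,\BE[f(X)\mid Z_1=k_+].
\]

It remains to check that $f$ is nondecreasing in each $X_a$. The sum of the uniform variables other than the $a$-th has a unimodal mass function, and $f(X)$ is its largest average over a window of $\alpha_a-X_a+1$ consecutive integers. The minimum of a unimodal sequence on a window is attained at an end, and deleting that end does not decrease the average. Hence shortening the window does not decrease $f$. Now~\eqref{eq.goal} follows from Lemma~\ref{lem.efron} and~\eqref{eq.marginal}.
\end{proof}

\subsection{Construction of the immanant}

Let $\delta_k=k\cdots21$ be the decreasing permutation in $S_k$, and put
\[
 w=\delta_1\ominus\bigl(\delta_1\oplus\delta_{12}\oplus\delta_{12}\oplus\delta_{12}\oplus\delta_{12}\oplus\delta_1\bigr)\ominus\delta_{10}\ \in S_{61}.
\]
We call the six summands in parentheses the \emph{layers} of $w$, and name the points of $w$ as follows:
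\begin{enumerate}
 \item $Y'$ is the point in the northeast corner;
 \item $P_1$ and $P_6$ are the points of the first and the last layer;
 \item for $2\leq p\leq5$, the points of the $p$-th layer are $Q_{p,10},\ldots,Q_{p,1},P_p,Q'_p$, from northeast to southwest;
 \item the points of the block $\delta_{10}$ are $Y_1,\ldots,Y_{10}$, from northeast to southwest.
\end{enumerate}

\begin{definition}
\label{def.G}
Let $1\leq k\leq5$ and $p=\max(k,2)$, so that $2\leq p\leq5$ and $p\in\{k,k+1\}$. Let $S_{(k)}$ be the rectangle spanned by $P_k$ and $P_{k+1}$. Let $L_s$ be the rectangle spanned by $Q_{p,s}$ and $Y_s$, and let $U$ be the rectangle spanned by $Y'$ and $Q'_p$. We define $v_k$ by raising $w$ on $S_{(k)}$ and lowering it on each of $L_1,\ldots,L_{10},U$. Finally, we set
\[
 G:=100\,(x_{v_1}+\cdots+x_{v_5})-x_w .
\]
\end{definition}

The twelve operations defining $v_k$ involve distinct points, and
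\begin{equation}
\label{eq.vk}
 \Phi_{v_k}=\Phi_w+T_{S_{(k)}}-T_U-\sum_{s=1}^{10}T_{L_s}.
\end{equation}
Since $L_1\subset\cdots\subset L_{10}$, we have $T_{L_1}\leq\cdots\leq T_{L_{10}}$.

\begin{proposition}
\label{prop.mnn}
For every pair $(\ell,t)$, there is a $k$ with $h_{d(w)}\leq_{\mathrm m}100\,h_{d(v_k)}$. In particular, $G$ is monomial nonnegative.
\end{proposition}

\begin{proof}
Choose $k$ so that $m:=m(S_{(k)})$ is as small as possible. Then all five rectangles $S_{(1)},\ldots,S_{(5)}$ have height and width at least $m$. Let $p$, $L_s$ and $U$ be as in Definition~\ref{def.G}, and put $R=S_{(k)}$ and $c=d(P_p)$.

The rectangle $L_s$ meets all rows from that of $P_p$ to that of $P_6$, and all columns from that of $P_1$ to that of $P_p$. The rectangle $U$ meets all rows from that of $P_1$ to that of $P_p$, and all columns from that of $P_p$ to that of $P_6$. Since $2\leq p\leq5$, it follows that
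\begin{equation}
\label{eq.facts}
\begin{aligned}
 m(L_s)&\geq m, &\qquad \hi(L_s)&\geq c, &\qquad \lo(L_s)&\leq\min\bigl(\lo(R),\,c-5m\bigr),\\
 m(U)&\geq m, & \lo(U)&\leq c, & \hi(U)&\geq\hi(R).
\end{aligned}
\end{equation}
For the bound $c-5m$, note that $c-\lo(L_s)$ is at least the sum of the widths of $S_{(1)},\ldots,S_{(p-1)}$ and the heights of $S_{(p)},\ldots,S_{(5)}$.

Let $\Lambda=\trap{c-m}{c+m}{m}$, so that $\Lambda(z)=(m-|z-c|)_+$. For $z\leq c$, \eqref{eq.facts} gives
\[
 T_R(z)\leq\min\bigl(z-\lo(L_{10}),m\bigr)_+
 \leq\min\bigl(z-\lo(L_{10}),\,c-z,\,m\bigr)_++\Lambda(z)
 \leq T_{L_{10}}(z)+\Lambda(z).
\]
The same argument applies to $z\geq c$, with $U$ in place of $L_{10}$. Hence
\begin{equation}
\label{eq.spike}
 T_R\leq\Lambda+T_{L_{10}}+T_U .
\end{equation}
If $\hi(L_2)\geq c+m$, then $\Lambda\leq T_{L_2}$ by~\eqref{eq.mono}. In this case \eqref{eq.vk} and~\eqref{eq.spike} give $d(v_k)\preceq d(w)$, and Lemma~\ref{lem.major}(1) applies. We may therefore assume that
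\[
 c\leq\hi(L_1)\leq\hi(L_2)\leq c+m .
\]

For $s=1,2$, the vector $d(w)$ has the entries $\lo(L_s)$ and $\hi(L_s)$ at the points $Y_s$ and $Q_{p,s}$. Replace the two entries for $s=1$ with two integers of the same sum, one of which is $c$. Replace the two entries for $s=2$ with two integers of the same sum, one of which is $c-5m$. Call the resulting vector $\nu$. By~\eqref{eq.facts}, both replacements are of the form~\eqref{eq.balance}, so $\nu\preceq d(w)$. They decrease $\Phi$ by at most
\[
 \trap{\lo(L_1)}{\hi(L_1)}{m}\leq T_{L_1}
 \qquad\text{and}\qquad
 \trap{\lo(L_2)}{\hi(L_2)}{6m}\leq6\,T_{L_2},
\]
respectively, where we used~\eqref{eq.mult}. Therefore
\begin{equation}
\label{eq.nu}
 \Phi_\nu\geq\Phi_w-\sum_{s=1}^7T_{L_s}.
\end{equation}

Counting the entry at $P_p$, the vector $\nu$ contains the three entries $c,c,c-5m$. Let $\mu$ be obtained by replacing them with $c+m,c-3m,c-3m$. Proposition~\ref{prop.skew} gives $h_\nu\leq_{\mathrm m}100\,h_\mu$. Passing through the triple $(c+m,c-m,c-5m)$, we find
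\[
 \Phi_\mu=\Phi_\nu+\Lambda-\trap{c-5m}{c-m}{2m}
 \geq\Phi_\nu+\Lambda-T_{L_8}-T_{L_9},
\]
by~\eqref{eq.mono}, \eqref{eq.mult} and~\eqref{eq.facts}. Together with~\eqref{eq.nu}, \eqref{eq.spike} and~\eqref{eq.vk}, this yields
\[
 \Phi_\mu\geq\Phi_w+\Lambda-\sum_{s=1}^9T_{L_s}\geq\Phi_{v_k}.
\]
Thus $d(v_k)\preceq\mu$, and Lemma~\ref{lem.major}(1) gives
\[
 h_{d(w)}\leq_{\mathrm m}h_\nu\leq_{\mathrm m}100\,h_\mu\leq_{\mathrm m}100\,h_{d(v_k)}. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop.notsnn}
The immanant $G$ is neither Schur nonnegative nor totally nonnegative.
\end{proposition}

\begin{proof}
Consider a strict pair in which the five row gaps and the five column gaps between consecutive layers are $122$, and all other gaps are $1$. Regard each layer as a square block. The northwest and southeast corners of all six blocks have the same degree $z_0$, and every point of a layer has degree within $11$ of $z_0$.

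The rectangle $S_{(k)}$ contains the rectangle spanned by the southeast corner of the $k$-th block and the northwest corner of the next one. Hence $T_{S_{(k)}}(z_0)\geq122$. On the other hand, $\hi(L_s)\leq z_0+11$ and $\lo(U)\geq z_0-11$, so each of the eleven functions subtracted in~\eqref{eq.vk} is at most $11$ at $z_0$. It follows that
\begin{equation}
\label{eq.fail}
 \Phi_{v_k}(z_0)\geq\Phi_w(z_0)+1\qquad(1\leq k\leq5).
\end{equation}
By Proposition~\ref{prop.criterion}, $G$ is not Schur nonnegative.

For $0<q<1$, the matrix $A=(q^{|\ell_i-t_j-z_0|})$ is totally nonnegative, because the kernel $e^{-|a-b|}$ is totally nonnegative~\cite{Kar68}. Since $\sum_i|\nu_i-z|=2\Phi_\nu(z)-\sum_i(\nu_i-z)$, the inequality~\eqref{eq.fail} gives $x_{v_k}(A)\leq q^2x_w(A)$. Hence $G(A)<0$ as soon as $500q^2<1$.
\end{proof}

Propositions~\ref{prop.mnn} and~\ref{prop.notsnn} prove the second assertion of Theorem~\ref{thm.mainB}. By Lemma~\ref{lem.pad}, the immanant $G^+$ proves the first.

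\begin{corollary}
\label{cor.all}
Every subset of the three properties that respects the implication from Schur nonnegativity to monomial nonnegativity is the exact set of properties of some polynomial.
\end{corollary}

\begin{proof}
There are six such subsets. The polynomial $x_{11}$ has all three properties and $-x_{11}$ has none. The polynomial $(x_{11}-1)^2$ is only totally nonnegative. The other three subsets are realized by $F$, $G$ and $G^+$.
\end{proof}

\section{The complexity of Schur nonnegativity}
\label{sec.complexity}

We prove the two halves of Theorem~\ref{thm.mainC} in turn.

\subsection{Membership in coNP}

Suppose that $x_{u_1}+\cdots+x_{u_N}-x_w$ is not Schur nonnegative. By Proposition~\ref{prop.criterion}, there is a strict pair with $d(u_s)\not\preceq d(w)$ for all $s$. Such a pair is a certificate that can be checked by sorting and adding, so it suffices to find one with polynomially many bits.

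Starting from any such pair, record all equalities and strict inequalities among the $n^2$ degrees. For each $s$, record also an index $k$ for which the sum of the $k$ largest entries of $d(u_s)$ exceeds that of $d(w)$. With the order of the degrees fixed, these conditions form a homogeneous system of linear equations and strict inequalities in $(\ell,t)$. The system has polynomial size and bounded integer coefficients, and each of its integer solutions is a certificate. Replace every condition ``$>0$'' with ``$\geq1$''. The system is feasible, so it has a rational solution with polynomially many bits~\cite[Chapter~10]{Sch86}. Clearing denominators gives the required certificate.

\subsection{Hardness}

With the notation of Section~\ref{sec.schur}, put
\[
 \mathcal U^+=\{\pi_1,\pi_2\},\qquad \mathcal U^-=\{\pi_1^{-1},\pi_2^{-1}\}.
\]

\begin{lemma}
\label{lem.switch}
For each sign $\varepsilon$, there is a strict pair for which no $u\in\mathcal U^\varepsilon$ satisfies $d(u)\preceq d(\pi)$.
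\end{lemma}

\begin{proof}
By the symmetry between $\ell$ and $t$, we may take $\varepsilon=+$. Let $a_3=3$, and let all other gaps be $1$. Then
\[
 \lo(R_1)=\lo(R_1')-1,\qquad \hi(R_2)=\hi(R_2')+1,\qquad \hi(R_2'')\leq\hi(R_2').
\]
The first difference in~\eqref{eq.pi} is therefore positive just above $\lo(R_1)$, and the second is positive just below $\hi(R_2)$.
\end{proof}

Deciding whether a formula in disjunctive normal form is a tautology is coNP-complete, even when each conjunction has at most three literals~\cite{Coo71}. Let $\Psi$ be such a formula in $r$ variables. We may assume that no variable occurs twice in a conjunction.

Put $w=\pi\oplus\cdots\oplus\pi\in S_{8r}$. For each conjunction of $\Psi$, list all permutations $g_1\oplus\cdots\oplus g_r$ such that
\begin{enumerate}
 \item $g_i\in\mathcal U^+$ if the conjunction contains the $i$-th variable;
 \item $g_i\in\mathcal U^-$ if it contains the negation of the $i$-th variable;
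 \item $g_i=\pi$ otherwise.
\end{enumerate}
Each conjunction contributes at most eight permutations. Let $u_1,\ldots,u_N$ be the complete list, and put $E=\sum_sx_{u_s}-x_w$. We claim that $E$ is Schur nonnegative if and only if $\Psi$ is a tautology.

Suppose that $\Psi$ is a tautology, and fix a strict pair. By Proposition~\ref{prop.cover}, we can choose in the $i$-th block a permutation $g_i^*\in\mathcal U^+\cup\mathcal U^-$ with $d(g_i^*)\preceq d(\pi)$. Declare the $i$-th variable true if $g_i^*\in\mathcal U^+$, and false otherwise. Some conjunction is satisfied. Taking $g_i=g_i^*$ for the variables occurring in it gives a permutation $u_s$ with $d(u_s)\preceq d(w)$. By Proposition~\ref{prop.criterion}, $E$ is Schur nonnegative.

Conversely, suppose that some assignment falsifies $\Psi$. In the $i$-th block, use the gaps of Lemma~\ref{lem.switch}, with $\varepsilon=-$ if the $i$-th variable is true and $\varepsilon=+$ if it is false. Combine the blocks into a separated pair. Every conjunction contains a false literal, so~\eqref{eq.separated} shows that $d(u_s)\not\preceq d(w)$ for all $s$. Hence $E$ is not Schur nonnegative. This proves the claim, and with it Theorem~\ref{thm.mainC}.

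\begin{remark}
By Lemma~\ref{lem.pad}, the problem remains coNP-hard when the input is promised to be totally nonnegative.
\end{remark}

\section{Comparison with Kazhdan--Lusztig immanants}
\label{sec.comparison}

The \emph{Kazhdan--Lusztig immanants} $\Imm_v$, for $v\in S_n$, form the basis of the space of immanants determined by
\begin{equation}
\label{eq.KL}
 x_u=\sum_{v\geq u}P_{u,v}(1)\,\Imm_v ,
\end{equation}
where $P_{u,v}$ is the Kazhdan--Lusztig polynomial; see~\cite{RS06}. Their nonnegative combinations have all three properties. The converse fails, and almost all of the $n!$ inequalities that define this cone are violated.

\begin{proposition}
\label{prop.KL}
\leavevmode
\begin{enumerate}
 \item The immanant $F^+$ of $16\times16$ matrices is Schur nonnegative and totally nonnegative, but it is not a nonnegative combination of Kazhdan--Lusztig immanants.
 \item There is an absolute constant $K$ with the following property. For all but at most $K^n$ permutations $v\in S_n$, some Schur nonnegative immanant has a negative coefficient at $\Imm_v$.
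\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be as in~\eqref{eq.form}. If no $u_s$ satisfies $u_s\leq w$, then~\eqref{eq.KL} shows that the coefficient of $\Imm_w$ in $E$ is $-1$. Recall that $u\leq v$ if and only if $r_u(a,b)\geq r_v(a,b)$ for all $a,b$; this is an equivalent form of~\cite[Theorem~2.1.5]{BB05}. By~\eqref{eq.table}, no element of $\mathcal U^+\cup\mathcal U^-$ lies below $\pi$.

Direct sums are compared block by block in the Bruhat order, and $4321\not\leq4231$. Hence no positive term of $F^+$ lies below its negative term. Part~(1) now follows from Theorem~\ref{thm.mainA} and Lemma~\ref{lem.pad}.

For (2), suppose that $v$ contains the pattern $\pi$. Apply $F$ to the $8\times8$ submatrix occupied by an occurrence of the pattern, and multiply by the entries at the other $n-8$ points of $v$. The result has the form~\eqref{eq.form}, with negative term $x_v$, and it is Schur nonnegative by Proposition~\ref{prop.cover}. The other $n-8$ points contribute equally to the numbers $r(a,b)$ of all five terms, so no positive term lies below $v$. Thus the coefficient of $\Imm_v$ is $-1$. By the Marcus--Tardos theorem~\cite{MT04}, at most $K^n$ permutations in $S_n$ avoid $\pi$, for some constant $K$.
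\end{proof}

The situation is expected to be different for immanants of class functions. The block upper triangular $0$--$1$ matrices with all entries on and above the diagonal blocks equal to $1$ are totally nonnegative, and they are specializations of Jacobi--Trudi matrices. Evaluating on them, as in~\cite{Ste92}, shows that a class-function immanant with any one of the three properties is a nonnegative combination of monomial immanants. Haiman's conjecture~\cite[Conjecture~2.1]{Hai93}, verified for $n\leq10$ by McNulty~\cite{McN26}, predicts that monomial immanants are nonnegative combinations of Kazhdan--Lusztig immanants. It would therefore imply that none of the separations found here occurs for class functions.

\begin{thebibliography}{ALRS13}

\bibitem[ALRS13]{ALRS13}
F.~Ardila, E.~Le\'on, M.~Rosas, and M.~Skandera, \emph{Tres lecciones en combinatoria algebraica. I. Matrices totalmente no negativas y funciones sim\'etricas}, arXiv:1301.3987 (2013).

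\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[Coo71]{Coo71}
S.~A. Cook, \emph{The complexity of theorem-proving procedures}, Proceedings of the Third Annual ACM Symposium on Theory of Computing, 1971, 151--158.

\bibitem[DGS04]{DGS04}
B.~Drake, S.~Gerrish, and M.~Skandera, \emph{Two new criteria for comparison in the Bruhat order}, Electron. J. Combin. \textbf{11} (2004), no.~1, Note 6.

\bibitem[DGS05]{DGS05}
B.~Drake, S.~Gerrish, and M.~Skandera, \emph{Monomial nonnegativity and the Bruhat order}, Electron. J. Combin. \textbf{11} (2004/06), no.~2, Research Paper 18.

\bibitem[Efr65]{Efr65}
B.~Efron, \emph{Increasing properties of P\'olya frequency functions}, Ann. Math. Statist. \textbf{36} (1965), 272--279.

\bibitem[GJ92]{GJ92}
I.~P. Goulden and D.~M. Jackson, \emph{Immanants of combinatorial matrices}, J. Algebra \textbf{148} (1992), 305--324.

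\bibitem[Gre92]{Gre92}
C.~Greene, \emph{Proof of a conjecture on immanants of the Jacobi--Trudi matrix}, Linear Algebra Appl. \textbf{171} (1992), 65--79.

\bibitem[Hai93]{Hai93}
M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem[HS21]{HS21}
A.~Heaton and I.~Shankar, \emph{An SOS counterexample to an inequality of symmetric functions}, J. Pure Appl. Algebra \textbf{225} (2021), 106656.

\bibitem[Kar68]{Kar68}
S.~Karlin, \emph{Total positivity. Vol.~I}, Stanford University Press, 1968.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[McN26]{McN26}
K.~McNulty, \emph{Haiman's conjecture for $n\leq10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555 (2026).

\bibitem[MOA11]{MOA11}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold, \emph{Inequalities: theory of majorization and its applications}, second ed., Springer, 2011.

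\bibitem[MT04]{MT04}
A.~Marcus and G.~Tardos, \emph{Excluded permutation matrices and the Stanley--Wilf conjecture}, J. Combin. Theory Ser. A \textbf{107} (2004), 153--160.

\bibitem[RS06]{RS06}
B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem[Sch86]{Sch86}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[Ste91]{Ste91}
J.~R. Stembridge, \emph{Immanants of totally positive matrices are nonnegative}, Bull. London Math. Soc. \textbf{23} (1991), 422--428.

\bibitem[Ste92]{Ste92}
J.~R. Stembridge, \emph{Some conjectures for immanants}, Canad. J. Math. \textbf{44} (1992), 1079--1099.

\bibitem[Whi52]{Whi52}
A.~M. Whitney, \emph{A reduction theorem for totally positive matrices}, J. Analyse Math. \textbf{2} (1952), 88--92.

\end{thebibliography}

\end{document}
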